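\documentclass[a4paper,10pt]{article}

\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{A Short Proof of the Rigidity Theorem\\ for Lagrangian Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deduce the rigidity theorem of Sevenheck and van Straten from a single
short exact sequence. The argument does not need their Condition~P.
We also replace the computer calculation and the induction in their
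treatment of the open swallowtails by a monodromy argument. It shows that
Givental's varieties $\Sigma_{n,k}$ are rigid for all $n\geq 2$ and
$k\geq 1$, as they conjectured.
\end{abstract}

\section{Introduction}

The open swallowtails, which Arnold and Givental found in the obstacle
problem (\cite{Arnold}, \cite{Giv88}), are among the basic examples of
singular lagrangian varieties. A deformation theory for such varieties was
set up by Sevenheck and van Straten in \cite{SvS03}. They attach to a
lagrangian variety $L$ a complex $\cC^\bullet_L$ whose first cohomology
classifies infinitesimal lagrangian deformations. The main theorem of their
second paper (\cite[theorem 6]{SvS04}; we use the numbering of the arXiv
version) says that a germ is rigid if a certain local cohomology group with
support in a subspace $T$ vanishes and the deformation sheaf has no sections
outside $T$.

The proof given there represents a deformation by a local cohomology class
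supported on the whole singular locus. It compares the sequences for $L$ and
for $L\setminus T$, with two different coefficient sheaves, and then extends
a section in two steps. We show that none of this is needed: the theorem can
be read off from the sequence that defines the normal sheaf modulo
hamiltonian deformations. The connecting homomorphism we use is essentially
that of \cite[lemma 4]{SvS04}, and a remark following the theorem in that
paper already notes that deformations supported on $T$ are what has to be
excluded. The simplification consists in working with supports in $T$ from
the outset. The resulting proof uses no Stein or contractible
representatives, no stratification and no finiteness theorem.

Most of the work in \cite{SvS04} lies in the application to Givental's
varieties $\Sigma_{n,k}$ (\cite{Giv95}), which are the open swallowtails for
$k=1$. Rigidity of the surface $\Sigma_{2,k}$ is obtained by computer for
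$k\leq 5$ and conjectured for all $k$. Higher dimensions are then reached by
induction over the transversal singularities. We treat all $n\geq 2$ and
$k\geq 1$ at once, applying the theorem a single time. Along the cuspidal
edge the deformations form a local system, and this local system turns out
to have no invariants because $k+1$ is prime to $2k+3$. We know of no earlier
proof of the conjecture.

Section \ref{secComplex} fixes the notation, section \ref{secRigid} contains
the complete proof of the rigidity theorem, and section \ref{secAppl} deals
with the swallowtails. No result of \cite{SvS03} or \cite{SvS04} is used in
the proofs. The results of \cite{SvS04} on complete intersections are a
separate matter and are not considered here.

\section{The lagrangian de Rham complex}
\label{secComplex}

By a lagrangian subvariety we mean a reduced analytic subspace $L$ of an
open subset of $\dC^{2n}$, of pure dimension $n$, such that the symplectic
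form vanishes on $L_{reg}$. Let $\cI$ be its ideal sheaf. Then
$\{\cI,\cI\}\subset\cI$, so the hamiltonian field $H_f=\{f,-\}$ of any
$f\in\cI$ acts on $\cO_L$. Only the beginning of the complex of \cite{SvS03}
will be needed.

\begin{definition}
Put $\cC^p_L:=\cH om_{\cO_L}(\bigwedge^p\cI/\cI^2,\cO_L)$, so that
$\cC^0_L=\cO_L$ and $\cC^1_L=\cN_L$ is the normal sheaf. The first two
differentials of the lagrangian de Rham complex are
$$
(\delta h)(f)=\{f,h\},\qquad
(\delta\phi)(f\wedge f')=\{f,\phi(f')\}-\{f',\phi(f)\}-\phi(\{f,f'\}).
$$
We write $\cH^1_L$ for the sheaf $\cH^1(\cC^\bullet_L)$. A germ $(L,0)$ is
called rigid if the stalk $\cH^1_{L,0}=H^1(\cC^\bullet_{L,0})$ is zero.
\end{definition}

Our $\delta$ differs from that of \cite{SvS04} by a sign, which does not
affect cohomology. The terminology comes from the fact that $\cH^1_{L,0}$ is
the space of first order flat lagrangian deformations modulo hamiltonian
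ones (\cite{SvS03}).

Two elementary observations will be used. First, a section of $\cC^p_L$
that vanishes on $L_{reg}$ is zero, because its values are functions on a
reduced space. Second, on $L_{reg}$ the map $f\mapsto H_f$ identifies
$\cI/\cI^2$ with the tangent sheaf and preserves brackets. The rule
\begin{equation}
\label{eqForm}
\phi(f)=\alpha(H_f)
\end{equation}
therefore identifies sections $\phi$ of $\cN_L$ over $L_{reg}$ with
holomorphic one-forms $\alpha$, and it turns $\delta$ into the exterior
derivative. In particular, $\cH^1_L$ vanishes on $L_{reg}$ by the Poincar\'e
lemma, and the kernel of $\delta$ on $\cO_L$ is the constant sheaf $\dC_L$.

\section{The rigidity theorem}
\label{secRigid}

For a closed subset $T\subset L$, let $H^i_T(-)$ be the derived functors of
the functor of global sections with support in $T$. Let
$\delta\cO_L\subset\cN_L$ be the image sheaf of $\delta$.

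The hypotheses of the theorem concern a representative and its conclusion
concerns a germ, so the representative must not be too large (an example is
given at the end of section \ref{secAppl}). In \cite{SvS04} this is implicit:
classes in the stalk are treated as sections over $L$, that is, $L$ is taken
such that the restriction map
$$
\rho:H^0(L,\cH^1_L)\longrightarrow\cH^1_{L,0}
$$
is onto. Condition P, a bound on the dimensions of the strata of constant
embedding dimension, serves to guarantee that such representatives exist.
We ask for less, and call $L$ \emph{small} if $\rho\neq0$ or
$\cH^1_{L,0}=0$. This includes every representative for which $\rho$ is onto.
Moreover, for an arbitrary germ, all representatives inside a suitable
neighbourhood of $0$ are small: if the stalk is not zero, choose one non-zero
element and a neighbourhood on which it is defined.

\begin{theorem}
\label{theoMain}
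Let $L$ be a lagrangian subvariety, let $T\subset\mathit{Sing}(L)$ be a
closed analytic subspace, and put $L^*:=L\setminus T$. Assume that
\begin{enumerate}
\item $H^1_T(\delta\cO_L)=0$,
\item $H^0(L^*,\cH^1_L)=0$.
\end{enumerate}
Then $H^0(L,\cH^1_L)=0$. Hence, if $L$ is a small representative of a germ
$(L,0)$, then $H^1(\cC^\bullet_{L,0})=0$ and the germ is rigid.
\end{theorem}

\begin{proof}
The sheaf $\cH^1_L$ is a subsheaf of $\cQ:=\cN_L/\delta\cO_L$. The sequence
$0\to\delta\cO_L\to\cN_L\to\cQ\to0$ gives an exact sequence
$$
H^0_T(\cN_L)\longrightarrow H^0_T(\cQ)\longrightarrow H^1_T(\delta\cO_L).
$$
The left group is zero because $T$ does not meet $L_{reg}$, and the right
group is zero by the first hypothesis. Thus $H^0_T(\cQ)=0$. By the second
hypothesis, every section of $\cH^1_L$ over $L$ is supported in $T$. It
therefore lies in $H^0_T(\cQ)$ and vanishes. In particular $\rho=0$, which
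for small $L$ means that $\cH^1_{L,0}=0$.
\end{proof}

The same proof applies if $H^1_T$ in the first hypothesis is read as a local
cohomology sheaf.

\section{Applications}
\label{secAppl}

Fix $n\geq2$ and $k\geq1$, and put $N:=2k+3$. Let $B=\dC^n$ be the space of
polynomials
$$
g(s)=s^{n+1}+q_1s^{n-1}+\ldots+q_n,
$$
and let $X:=\{(x,q)\in\dC\times B\;|\;g(x)=0\}$. On $X$ consider the functions
$$
u:=\int_0^xg(s)^{k+1}\,ds,\qquad
p_i:=(k+1)\int_0^xs^{n-i}g(s)^k\,ds\quad(i=1,\ldots,n).
$$
They satisfy $du=\sum p_i\,dq_i$. The map $\nu:=(q,p):X\to T^*B$ is finite
because $X\to B$ is finite. Its image is Givental's lagrangian variety
$\Sigma=\Sigma_{n,k}$, with generating function $\int_0^xg^{k+1}ds$.

The coefficients of the Taylor expansion
$$
g(s)=(s-x)^{n+1}+a_1(s-x)^n+\ldots+a_n(s-x)
$$
identify $X$ with $\dC^n$. Here $x=a_1/(n+1)$, since the roots of $g$ have
sum zero. The root $x$ is multiple on $D:=\{a_n=0\}$ and at least triple on
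$Z:=\{a_{n-1}=a_n=0\}$. We call $E:=\nu(D\setminus Z)$ the cuspidal edge.

The facts in the next lemma go back to Givental (\cite{Giv88}, \cite{Giv95};
compare \cite[lemma 9]{SvS04}). We include direct proofs. The divisibility
used in the second part is familiar from the theory of quasi-invariants of
the symmetric group (\cite{FV}, \cite{BM}), and determinants of the kind
occurring there were evaluated by Varchenko (\cite{Var}).

\begin{lemma}
\label{lemGeom}
\begin{enumerate}
\item The map $\nu:X\to\Sigma$ is a homeomorphism, and $\Sigma$ is smooth
outside $\nu(D)$.
\item $\Sigma$ is Cohen-Macaulay.
\item Up to a linear isomorphism that multiplies the symplectic form by a
constant, $\Sigma_{n,1}$ is the $n$-dimensional open swallowtail.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Suppose that $\nu(x,q)=\nu(x',q)$ with $x\neq x'$. Then the linear form
$$
\ell(P):=\int_x^{x'}P(s)g(s)^k\,ds
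$$
vanishes on all polynomials of degree less than $n$. For each $j\geq0$ it
also vanishes on $(s^jg^{k+1})'/g^k$, which is a polynomial of degree exactly
$n+j$. Hence $\ell=0$. But on the segment from $x$ to $x'$ the function
$\overline{g}^{\,k}$ agrees with a polynomial $P$ in $s$, and $\ell(P)\neq0$.
So $\nu$ is injective and, being finite, is a homeomorphism onto its image.
Outside $D$ the $q_i$ are local coordinates on $X$, so $\nu$ is an immersion
there.

\item We show that the coordinate ring $\dC[\Sigma]$ is free over $\dC[q]$
with basis $1,p_1,\ldots,p_n$. This implies the assertion. Write
$g=\prod_{j=0}^n(s-x_j)$ with $\sum x_j=0$. For $f\in\dC[\Sigma]$, abbreviate
$f(\nu(x_j,q))$ to $f(x_j)$; this is a polynomial in the roots.

The substitution $s=x_l+\sigma(x_j-x_l)$ shows that $p_i(x_j)-p_i(x_l)$ is
divisible by $(x_j-x_l)^{2k+1}$. The same then holds for $f(x_j)-f(x_l)$, for
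every $f\in\dC[\Sigma]$. Consequently every determinant
$\det(f_i(x_j))_{0\leq i,j\leq n}$ with $f_i\in\dC[\Sigma]$ is divisible by
$$
W:=\prod_{j<l}(x_j-x_l)^{2k+1}.
$$
For $(f_0,\ldots,f_n)=(1,p_1,\ldots,p_n)$ the determinant is homogeneous of
degree
$$
\sum_{i=1}^n\big(k(n+1)+n+1-i\big)=(2k+1)\frac{n(n+1)}2=\deg W,
$$
so it is a constant multiple of $W$. To see that the constant is not zero,
take real roots $x_0<\ldots<x_n$. If a real function
$\lambda+\int_0^xPg^k\,ds$ with $\deg P<n$ vanishes at all $x_j$, then by
Rolle's theorem $P$ has a zero in each of the $n$ intervals $(x_j,x_{j+1})$.
Thus $P=0$ and $\lambda=0$.

By Cramer's rule, for any $f\in\dC[\Sigma]$ the system
$$
f(x_j)=\lambda_0+\sum_{i=1}^n\lambda_i\,p_i(x_j)\qquad(j=0,\ldots,n)
$$
now has a unique solution, and the $\lambda_i$ are polynomials in the roots.
By uniqueness they are symmetric, so they belong to $\dC[q]$.

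\item The open swallowtail consists of those polynomials
$$
P(s)=s^{2n+1}+\sum_{j=1}^{2n}A_j\frac{s^{2n-j}}{(2n-j)!}
$$
that have a root of multiplicity at least $n+1$. The symplectic form is
$\sum_{j=1}^n(-1)^j\,dA_j\wedge dA_{2n+1-j}$. Write $P^{(n)}=\lambda g$ with
$\lambda=(2n+1)!/(n+1)!$. By Taylor's formula, $x$ is such a root if and only
if $g(x)=0$ and
$P(s)=\frac{\lambda}{(n-1)!}\int_x^s(s-\sigma)^{n-1}g(\sigma)\,d\sigma$.
In that case, with the $p_j$ formed for $k=1$,
$$
A_j=\lambda\,(n-j)!\,q_j,\qquad
A_{2n+1-j}=P^{(j-1)}(0)=\frac{(-1)^{n-j+1}\lambda}{2\,(n-j)!}\,p_j
$$
for $j=1,\ldots,n$. These formulas define the required linear isomorphism.
It takes the symplectic form to
$\frac12(-1)^{n+1}\lambda^2\sum dq_j\wedge dp_j$.\qedhere
\end{enumerate}
\end{proof}

Next we introduce coordinates along the edge. Near a point of $D\setminus Z$,
split off from $g$ the two roots close to $x$:
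$$
g(s)=\big((s-c)^2-z\big)\,r(s),\qquad
r(s)=(s-c)^{n-1}+y_1(s-c)^{n-2}+\ldots+y_{n-1}.
$$
Here $c=y_1/(n+1)$. Since the two factors are coprime, $(z,y)$ are local
coordinates on $B$. With $t:=x-c$ we have $z=t^2$ on $X$, and $(t,y)$ are
local coordinates on $X$. They involve no choices, and on $D$ we have $t=0$
and $y_i=a_i$. The part of $u$ that is odd in $t$ equals
$$
\frac12\int_{c-t}^{c+t}g^{k+1}ds
=\frac{t^N}2\int_{-1}^1(\sigma^2-1)^{k+1}\,r(c+\sigma t)^{k+1}\,d\sigma .
$$
Hence there are polynomials $u_+$ and $b$ and a constant $\kappa\neq0$ with
\begin{equation}
\label{eqOdd}
u=u_+(z,y)+t^N\,b(z,y),\qquad b|_D=\kappa\,a_{n-1}^{k+1}.
\end{equation}
Choose a local branch of $b^{1/N}$ and put
$$
\tau:=t\,b^{1/N},\qquad\text{so that}\qquad u=u_++\tau^N .
$$
In terms of $\tau$ the deformations can be written down explicitly. That
there are $2k$ of them agrees with the results of \cite{SvS03} on plane
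curves and products. What matters for us is the basis.

\begin{lemma}
\label{lemEdge}
$\Sigma$ is singular at every point of $E$. Near such a point the forms
$$
d(\tau^m),\qquad m\text{ odd},\quad |m|<2k,
$$
correspond under \textup{(\ref{eqForm})} to cocycles $\phi_m\in\cN_\Sigma$
whose classes are a basis of the stalk of $\cH^1_\Sigma$.
\end{lemma}

\begin{proof}
Put $v:=z\,b^{2/N}$. Then $(v,y)$ are local coordinates on $B$, and
$(\tau,y)$ are local coordinates on $X$ with $v=\tau^2$. Define Darboux
coordinates $(v,y,\xi,\eta)$ on $T^*B$ by
$$
\sum p_i\,dq_i-du_+=\xi\,dv+\sum\eta_i\,dy_i .
$$
On $X$ the left side is $d(\tau^N)$, so $\eta=0$ and
$\xi=\frac N2\tau^{2k+1}$. As $\nu$ is a homeomorphism, $\Sigma$ has no other
branch at the point. Its ideal is thus generated by the regular sequence
$$
\eta_1,\ldots,\eta_{n-1},\qquad f:=\xi^2-\tfrac{N^2}4\,v^{2k+1}.
$$
In particular $\Sigma$ is singular along $\tau=0$. Its local ring $R$
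consists of the holomorphic germs $\sum_{m\geq0}h_m(y)\tau^m$ in which
$\tau,\tau^3,\ldots,\tau^{2k-1}$ do not occur.

On $\Sigma$ we have $H_{\eta_i}=\partial_{y_i}$ and
$H_f=\frac N2\tau^{2k}\partial_\tau$. Since $\cI/\cI^2$ is free on the
generators above, the cocycles correspond precisely to the closed holomorphic
forms $\alpha=\alpha_0\,d\tau+\sum_{i=1}^{n-1}\alpha_i\,dy_i$ on
$\{\tau\neq0\}$ with
$$
\tau^{2k}\alpha_0\in R,\qquad\alpha_1,\ldots,\alpha_{n-1}\in R.
$$
The coboundaries correspond to the forms $dh$ with $h\in R$. The forms
$d(\tau^m)$ of the statement satisfy these conditions. Their classes are
independent, because no non-trivial combination of these $\tau^m$ lies in $R$.

Now let $\alpha$ be any cocycle. By the condition on $\alpha_0$, its Laurent
series in $\tau$ contains no exponent below $-2k$ and no odd negative
exponent. In particular $\alpha$ has no residue along $\tau=0$. Hence
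$\alpha=dh$, where
$$
h=\sum_{m>-2k}h_m(y)\,\tau^m
$$
contains no even negative exponent. Since $\partial_{y_i}h=\alpha_i\in R$
for all $i$, the coefficients $h_m$ with $m$ odd and $|m|<2k$ are constants.
The sum of the remaining terms lies in $R$. So the classes of the $\phi_m$
span the stalk.
\end{proof}

\begin{theorem}
\label{theoSwallow}
The lagrangian singularity $(\Sigma_{n,k},0)$ is rigid for all $n\geq2$ and
all $k\geq1$.
\end{theorem}

Rescaling the symplectic form only rescales $\delta$. By the third part of
lemma \ref{lemGeom}, the case $k=1$ therefore gives
\cite[corollary 13]{SvS04}.

\begin{corollary}
Every open swallowtail of dimension at least two is rigid.
\end{corollary}

\begin{proof}[Proof of the theorem]
Let $\Delta\subset X$ be a polydisc about $0$ in the coordinates $a_i$. By
lemma \ref{lemGeom}, the sets $L:=\nu(\Delta)$ form a neighbourhood basis of
$0$ in $\Sigma$, so we may assume that $L$ is small. Put
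$T:=\nu(Z\cap\Delta)$. This is a closed analytic subspace of $L$ of dimension
$n-2$. It lies in the closure of $E$ and hence in the singular locus. We
check the two hypotheses of theorem \ref{theoMain}.

For the first we follow \cite{SvS04} and use the exact sequence
$$
H^1_T(\cO_L)\longrightarrow H^1_T(\delta\cO_L)\longrightarrow H^2_T(\dC_L)
$$
coming from $0\to\dC_L\to\cO_L\to\delta\cO_L\to0$. By Scheja's theorem
(see \cite[chapter II, theorem 3.6]{BS}), one has $H^1_T(\cF)=0$ for any
coherent analytic sheaf $\cF$ whose depth is everywhere at least $\dim T+2$.
This applies to $\cO_L$, which has depth $n$ by lemma \ref{lemGeom}. Further,
$L$ is contractible and $L\setminus T\cong\Delta\setminus Z$ has the homotopy
type of $S^3$, so $H^2_T(\dC_L)=H^1(S^3,\dC)=0$. Therefore
$H^1_T(\delta\cO_L)=0$.

For the second, let $\gamma$ be a section of $\cH^1_L$ over $L\setminus T$.
It vanishes outside $E$, where $L\setminus T$ is smooth. Near a point of
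$E\cap L$, lemma \ref{lemEdge} gives $\gamma=\sum c_m[\phi_m]$ with unique
constants $c_m$. Let $a_{n-1}$ run once around a circle about $0$, keeping the
other $a_i$ fixed. This loop stays in $E\cap L$, and the $c_m$ remain constant
along it if $\tau$ is continued analytically. The functions $t$ and $b$ are
single-valued. By (\ref{eqOdd}), $\tau=t\,b^{1/N}$ therefore returns
multiplied by
$$
\varepsilon=\exp\Big(2\pi\sqrt{-1}\;\frac{k+1}{2k+3}\Big),
$$
and $\phi_m$ returns as $\varepsilon^m\phi_m$. Since $\gamma$ is
single-valued, $c_m=\varepsilon^mc_m$. But $\varepsilon$ is a primitive root
of unity of order $2k+3$, and $0<|m|<2k$. Hence all $c_m$ vanish and
$\gamma=0$.
\end{proof}

We close with the example announced in section \ref{secRigid}. The
verification of the two hypotheses remains valid for $\Delta=X$. Thus they
hold for the whole surface $\Sigma_{2,1}$ with $T=\{0\}$, which is Stein and
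contractible and satisfies Condition P. This surface also represents its germ
at any point of $E$, and that germ is not rigid by lemma \ref{lemEdge}. So
some restriction on the size of the representative is necessary, in theorem
\ref{theoMain} as well as in its original form.

\begin{thebibliography}{SvS04}

\bibitem[Arn81]{Arnold}
V.~I. Arnold, \emph{Lagrangian manifolds with singularities, asymptotic rays
and the unfurled swallowtail}, Funktsional. Anal. i Prilozhen. \textbf{15}
(1981), no.~4, 1--14.

\bibitem[BM08]{BM}
J.~Bandlow and G.~Musiker, \emph{A new characterization for the
$m$-quasiinvariants of $S_n$ and explicit basis for two row hook shapes},
J. Combin. Theory Ser. A \textbf{115} (2008); arXiv:0707.3174.

\bibitem[BS76]{BS}
C.~B\u{a}nic\u{a} and O.~St\u{a}n\u{a}\c{s}il\u{a}, \emph{Algebraic methods in
the global theory of complex spaces}, Wiley, London, 1976.

\bibitem[FV03]{FV}
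G.~Felder and A.~P. Veselov, \emph{Action of Coxeter groups on $m$-harmonic
polynomials and Knizhnik-Zamolodchikov equations}, Mosc. Math. J. \textbf{3}
(2003), 1269--1291.

\bibitem[Giv88]{Giv88}
A.~B. Givental, \emph{Singular Lagrangian manifolds and their Lagrangian
maps}, Current problems in mathematics. Newest results, vol.~33, VINITI,
Moscow, 1988, pp.~55--112.

\bibitem[Giv95]{Giv95}
A.~B. Givental, \emph{Whitney singularities of solutions of partial
differential equations}, J. Geom. Phys. \textbf{15} (1995), 353--368.

\bibitem[SvS03]{SvS03}
C.~Sevenheck and D.~van Straten, \emph{Deformation of singular lagrangian
subvarieties}, Math. Ann. \textbf{327} (2003), 79--102; arXiv:math/0002083.

\bibitem[SvS04]{SvS04}
C.~Sevenheck and D.~van Straten, \emph{Rigid and complete intersection
Lagrangian singularities}, Manuscripta Math. \textbf{114} (2004), 197--209;
arXiv:math/0311503.

\bibitem[Var89]{Var}
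A.~N. Varchenko, \emph{The Euler beta-function, the Vandermonde determinant,
the Legendre equation, and critical values of linear functions on a
configuration of hyperplanes. I}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53}
(1989), 1206--1235.

\end{thebibliography}

\end{document}
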